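# On the existence of probability-raising causes in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that it is undecidable whether an effect in a finite Markov decision process has a global probability-raising cause, once causes are sets of finite paths instead of sets of states. This holds for finite, regular and arbitrary causes alike. Even when a cause is known to exist, no algorithm can tell whether the optimal f-score is close to 0 or close to 1. This settles the problem of finding f-score-optimal global causes, left open by Baier, Piribauer and Ziemek. For a common cause of five effects, undecidability holds already in Markov chains. The construction also shows that it is undecidable whether a deterministic scheduler can exceed three given reachability thresholds.

## 1 Introduction

The verification of a probabilistic system typically ends with a number, such as the worst-case probability of a failure. This number does not say which part of an execution is to blame, or which observation should make a monitor raise an alarm. The probability-raising theory of causation [13, 15] approaches such questions through two requirements:

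- **(C1)** The effect is more likely when the cause is observed than it is overall.
- **(C2)** The cause is observed before the effect.

Baier, Funke, Piribauer and Ziemek [2] carried this theory over to Markov decision processes (MDPs) by demanding (C1) under every scheduler, and they proposed to rank causes by measures such as recall and f-score. Their causes are sets of states, so a best cause can be found by enumeration. However, whether any cause exists then depends on how much of the past the model happens to store in its states. An observation like "two timeouts with no acknowledgement in between" is a property of the path.

Path-based causes are named as future work in [2] and developed in the journal version [3], where a cause is a finite automaton that watches the execution. For the *global* notion, which imposes (C1) on the cause as a whole, a given automaton can be checked in coNP and its quality can be computed in polynomial time. Finding an f-score-optimal cause is left open.

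We show that this problem has no algorithmic solution, and that the obstacle appears before any optimization: it is undecidable whether an effect has a cause at all. The MDPs we construct are fully observable, terminate almost surely, and make all nondeterministic choices in the last two steps of a run.

The source of undecidability is that a cause cannot randomize. The probability of a long path is a number with many digits, and a cause can single out a path whose probability spells an entire computation of a Turing machine. Two linear constraints suffice to read this number twice with an offset, and thus to compare every configuration with its successor.

**Table 1.** Path-based global causes in Markov chains (MC) and MDPs

| | check a given regular cause | existence of a cause |
|---|---|---|
| MC, one effect | in P [3] | in P (Lemma 1) |
| MC, five effects | in P [3] | **undecidable** (Theorem 7) |
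| MDP, one effect | in coNP [3] | **undecidable** (Theorem 8) |

**Contributions.** After defining path-based causes (Section 3), we encode the halting problem in deterministic schedulers and in non-randomized stopping rules (Section 4). This yields an undecidability result for multi-objective MDPs that does not involve causality (Theorem 5). We then prove that the existence of causes is undecidable, for five effects in Markov chains (Section 5.1) and for one effect in MDPs (Section 5.2). Finally, we show that the optimal recall and f-score cannot be approximated within any additive error below 1/2 (Section 6). Table 1 gives an overview. One routine proof is deferred to the appendix.

## 2 Preliminaries

We follow the standard terminology of [4]. An *MDP* $\mathcal M=(S,\mathit{Act},P,\mathsf{init})$ has finite sets of states and actions, rational transition probabilities and an initial state. A state without enabled actions is *terminal*. In a *Markov chain*, every state has at most one action.

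A *finite path* is a sequence $\pi=s_0\alpha_0\dots s_n$ with $s_0=\mathsf{init}$ whose transitions have positive probability, and $\mathit{last}(\pi)=s_n$. We omit actions when the states determine them. A *scheduler* $\sigma$ assigns a distribution over the enabled actions to each finite path ending in a non-terminal state. It is *deterministic* if all these distributions are Dirac.

We write $\Pr^\sigma$ for the induced measure on maximal paths (*runs*), and $\Pr_s$ for the measure of a Markov chain started in $s$. The event of reaching a set $T$ is $\Diamond T$. A set $C$ of finite paths also denotes the event that the run has a prefix in $C$. For events $X,Y$ we put
$$\mathrm{Cov}^\sigma(X,Y)=\Pr{}^\sigma(X\wedge Y)-\Pr{}^\sigma(X)\Pr{}^\sigma(Y).$$

Throughout, $\|\cdot\|$ is the maximum norm, and $\mathcal T$ is a deterministic Turing machine started on the empty tape. All reductions are from the question whether $\mathcal T$ halts.

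We use one fact from number theory. If $K,L\ge2$ are coprime, then $\log K/\log L$ is irrational. Kronecker's theorem [9, Ch. XXIII] then implies:

**(K)** The set $\{K^m/L^j : m,j\in\mathbb N\}$ is dense in the positive reals.

## 3 Path-based probability-raising causes

Let $\mathsf{Eff}\subseteq S\setminus\{\mathsf{init}\}$ be a set of terminal states.

**Definition (Global probability-raising cause).** A *candidate* is a nonempty prefix-free set $C$ of finite paths, none of which ends in $\mathsf{Eff}$. It is a *GPR cause* for $\mathsf{Eff}$ if

**(G)** $\Pr^\sigma(\Diamond\mathsf{Eff}\mid C)>\Pr^\sigma(\Diamond\mathsf{Eff})$ for every scheduler $\sigma$ with $\Pr^\sigma(C)>0$.

A *common GPR cause* for several effect sets is a GPR cause for each of them. A cause is *regular* if it is accepted by a finite automaton.

The inequality in (G) is equivalent to $\mathrm{Cov}^\sigma(C,\Diamond\mathsf{Eff})>0$. A state-based cause in the sense of [2] corresponds to the set of paths that end at their first visit to a cause state.

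### 3.1 Examples and simple properties

**Lemma 1.**

(a) *No GPR cause contains the path $\mathsf{init}$.*

(b) *Deleting all paths that end in terminal states from a (common) GPR cause leaves a (common) GPR cause.*

(c) *In a Markov chain, $\mathsf{Eff}$ has a GPR cause iff $\Pr_c(\Diamond\mathsf{Eff})>\Pr(\Diamond\mathsf{Eff})$ for some reachable state $c\notin\mathsf{Eff}$.*

*Proof.* (a) Such a cause would have probability 1.

(b) Let $C'$ be what remains of $C$. The deleted paths end in terminal non-effect states. So whenever $\Pr^\sigma(C)>0$,
$$\Pr{}^\sigma(C'\wedge\Diamond\mathsf{Eff})=\Pr{}^\sigma(C\wedge\Diamond\mathsf{Eff})>\Pr{}^\sigma(C)\Pr{}^\sigma(\Diamond\mathsf{Eff})\ge\Pr{}^\sigma(C')\Pr{}^\sigma(\Diamond\mathsf{Eff}).$$
Thus $C'$ is nonempty and satisfies (G).

(c) In a Markov chain,
$$\mathrm{Cov}(C,\Diamond\mathsf{Eff})=\sum_{\pi\in C}\Pr(\pi)\bigl(\Pr{}_{\mathit{last}(\pi)}(\Diamond\mathsf{Eff})-\Pr(\Diamond\mathsf{Eff})\bigr).\tag{1}$$
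A positive sum has a positive summand, and the corresponding path is a cause by itself. ∎

We call a candidate *proper* if it contains neither $\mathsf{init}$ nor a path ending in a terminal state. By Lemma 1, only proper candidates matter for existence.

**Example (Causes need not contain singleton causes).** Let $\mathsf{init}$ move to $c_1$, $c_2$ and $\mathsf{noeff}$ with probabilities $\frac14,\frac14,\frac12$. In each $c_i$, one action reaches $\mathsf{eff}$ with probability $\frac1{10}$ and $\mathsf{noeff}$ otherwise. A second action reaches $\mathsf{eff}$ surely.

The two paths to $c_1$ and $c_2$ together form a GPR cause, since conditioning on them doubles the effect probability. The path to $c_1$ alone does not: choosing the first action in $c_1$ and the second in $c_2$ gives $\Pr(\Diamond\mathsf{eff}\mid\Diamond c_1)=\frac1{10}<\frac{11}{40}=\Pr(\Diamond\mathsf{eff})$. The same applies to $c_2$.

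So the argument of Lemma 1(c) breaks down in MDPs. The example also shows that the criterion of [2, Sect. 4.1], which reduces the existence of state-based GPR causes to singletons, does not hold for MDPs as stated. ◁

**Remark (Variants of the definition).** In the models of Sections 5 and 6, a path ending in a non-terminal state is determined by its states. It is therefore irrelevant whether causes observe actions. Moreover, from every non-terminal state some scheduler avoids the effect with positive probability. Our results thus remain valid if (C2) is sharpened to require that the effect is not yet inevitable when the cause is observed. ◁

### 3.2 Related work

Kleinberg and Mishra [11] study probability-raising causes given by state formulas in Markov chains. Path-based causes in Markov chains appear in [1, 16]. The closest work is [3], which treats regular causes in MDPs under the name *co-safety GPR causes* and observes that recall-optimal ones need not exist. The follow-up paper [5] evaluates given sets of states as predictors. We know of no earlier undecidability result for the existence of probability-raising causes. Our common causes keep the probability-raising part of Reichenbach's notion [13] and do not require screening off.

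Theorem 5 belongs to multi-objective model checking. For randomized schedulers, reachability thresholds for terminal states are decidable in polynomial time [8]. For memoryless deterministic schedulers the problem is NP-complete, and a given memory bound can be handled by a product construction [7]. Deterministic schedulers with unrestricted memory can be optimized if the constraints may be violated slightly [12]. Chen et al. [6] prove undecidability for deterministic strategies in two-player stochastic games. Theorem 5 needs no opponent.

We borrow two ideas. Checking a computation by comparing a word with a shifted copy of itself is classical for multi-head automata [14]. Storing arbitrary finite data in the powers of two independent bases, by way of Kronecker's theorem, is used by Hieronymi and Schulz [10] to show that Presburger arithmetic with two such sets of powers is undecidable.

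## 4 Encoding computations by deterministic decisions

This section constructs two kinds of rewards, a vector-valued *defect* $D$ and a nonnegative *bonus* $B$. If $\mathcal T$ halts, the defect can be made arbitrarily small relative to the bonus. Otherwise, the defect is always at least as large as the bonus.

### 4.1 Deterministic schedulers

We start with a standard encoding, proved in Appendix A. For a word $x_1\dots x_k$ we put $x_t=0$ for $t\le0$.

**Lemma 2 (Computations as shifted words).** *From $\mathcal T$ one can compute $g\ge1$ and a complete deterministic finite automaton $\mathcal A$ over $\{0,\dots,g\}^2$ with the following properties.*

(a) *If $\mathcal T$ halts, then $\mathcal A$ accepts a word whose two components are $w0^n$ and $0^nw$, for some $n\ge1$ and $w\in\{1,\dots,g\}^+$.*

(b) *If $\mathcal A$ accepts $(x_1,y_1)\dots(x_k,y_k)$, and for some $n\ge1$ we have $y_t=x_{t-n}$ for all $t\le k$, then $\mathcal T$ halts.*

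In a *transient MDP*, every state has an action, every action belongs to exactly one state, and the transition probabilities of an action $\alpha$ sum to $1-e(\alpha)$ with $e(\alpha)>0$. The run ends with the missing probability $e(\alpha)$. For a reward function $r$ on actions, $r(\sigma)$ is the expected total reward under $\sigma$. A scheduler is *finite* if it generates only finitely many paths.

**Proposition 3.** *From $\mathcal T$ one can compute a transient MDP $\mathcal W$ with rewards $D\colon\mathit{Act}\to\mathbb Z^2$ and $B\colon\mathit{Act}\to\{0,1\}$ such that:*

(a) *if $\mathcal T$ halts, then for each $\eta>0$ some finite deterministic scheduler satisfies $\|D(\sigma)\|<\eta B(\sigma)$;*

(b) *otherwise, $\|D(\sigma)\|\ge B(\sigma)$ for all deterministic schedulers.*

*Proof.* Let $A=(g+1)^2+1$, choose an integer $K\ge4A^2$, and put $L=K+1$. The states of $\mathcal W$ are the initial state $\mathsf{start}$, the states $\mathsf{wait}$, $\mathsf{delay}$, $\mathsf{idle}$, and the states of $\mathcal A$. The actions are as follows.

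| state | action | successors (probability) | $D$ | $B$ |
|---|---|---|---|---|
| $\mathsf{start}$ | $\iota$ | $\mathsf{wait}$ $(1/K)$, $\mathsf{idle}$ $(1/K)$ | $0$ | 0 |
| $\mathsf{wait}$ | loop | $\mathsf{wait}$ $(1/L)$ | $0$ | 0 |
| $\mathsf{wait}$ | emit | $\mathsf{delay}$ $(1/K)$ | $(1,0)$ | 0 |
| $\mathsf{delay}$ | loop | $\mathsf{delay}$ $(1/K)$ | $0$ | 0 |
| $\mathsf{delay}$ | emit | none | $(0,1)$ | 0 |
| $\mathsf{idle}$ | loop | $\mathsf{idle}$ $(1/K)$ | $0$ | 0 |
| $\mathsf{idle}$ | go | initial state of $\mathcal A$ $(1/K)$ | $0$ | 0 |
| $q$ in $\mathcal A$ | letter $(a,b)$ | $(a,b)$-successor of $q$ $(1/K)$ | $(-a,-b)$ | 0 |
| $q$ final in $\mathcal A$ | accept | none | $0$ | 1 |

After $\iota$, the system consists of two *branches*: $Q_1=\{\mathsf{wait},\mathsf{delay}\}$, and the set $Q_2$ of all other states except $\mathsf{start}$. A deterministic scheduler amounts to one sequence of actions in each branch.

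Suppose $B(\sigma)>0$. Then $\sigma$ loops $m$ times in $\mathsf{idle}$, reads an accepted word $(x_1,y_1)\dots(x_k,y_k)$, and accepts. Put
$$x=\sum_{t=1}^k x_tK^{-t},\qquad y=\sum_{t=1}^k y_tK^{-t},\qquad\theta=K^{-m-1}.$$
In the first branch, let $\sigma$ loop $j$ times in $\mathsf{wait}$ and $n-1$ times in $\mathsf{delay}$. We allow $j=\infty$ or $n=\infty$, with $L^{-\infty}=K^{-\infty}=0$. For $v=K^mL^{-j}$ we obtain
$$D(\sigma)=\theta\cdot(v-x,\;vK^{-n}-y),\qquad B(\sigma)=\theta K^{-k-1}.\tag{2}$$

(a) Take the word and the number $n$ from Lemma 2(a). Then $x>0$ and $y=xK^{-n}$, so $\|D(\sigma)\|/B(\sigma)=|v-x|K^{k+1}$. By (K), suitable finite $m$ and $j$ make this arbitrarily small.

(b) Suppose $\|D(\sigma)\|<B(\sigma)$. Eliminating $v$ from (2) gives
$$|xK^{-n}-y|<2K^{-k-1}\le K^{-k}/2.$$
Let $y'=\sum_{t=1}^k x_{t-n}K^{-t}$, with $y'=0$ if $n=\infty$. Then
$$0\le xK^{-n}-y'\le gK^{-k}/(K-1)\le K^{-k}/2.$$
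Hence $|y-y'|<K^{-k}$. Both numbers are integer multiples of $K^{-k}$, so they are equal, and so are their digits in base $K$. Thus $y_t=x_{t-n}$ for all $t\le k$, where $n=\infty$ may be replaced by $n=k$. By Lemma 2(b), $\mathcal T$ halts. ∎

The next lemma turns the comparison of defect and bonus into linear inequalities.

**Lemma 4.** *For $D\in\mathbb R^d$ and $B\in\mathbb R$, define*
$$F_i=B+(d+1)D_i\quad(1\le i\le d),\qquad F_{d+1}=B-(d+1)\sum_{i=1}^dD_i .$$
*Then $\sum_iF_i=(d+1)B$. If $d(d+1)\|D\|<B$, then all $F_i$ are positive. If all $F_i$ are nonnegative and one is positive, then $\|D\|<B$.*

*Proof.* The first two statements are immediate. In the third, $B>0$ and $0\le F_i\le(d+1)B$. Hence $-B\le(d+1)D_i\le dB$ for $i\le d$. ∎

**Theorem 5 (Deterministic schedulers).** *It is undecidable whether a given MDP with terminal states $t_1,t_2,t_3$ has a deterministic scheduler $\sigma$ with $\Pr^\sigma(\Diamond t_i)>\frac14$ for $i=1,2,3$. This remains true if $\sigma$ must have finite memory, and also if two of the inequalities are made non-strict.*

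*Proof.* Define rewards $F_1,F_2,F_3$ on the actions of $\mathcal W$ as in Lemma 4. Let each action $\alpha$ move to $t_i$ with probability $e(\alpha)/4+\kappa F_i(\alpha)$, and to a fourth terminal state with the remaining probability. Here $\kappa>0$ is a rational small enough to make these numbers positive.

Since $e(\sigma)=1$, we have $\Pr^\sigma(\Diamond t_i)=\frac14+\kappa F_i(\sigma)$. Apply Proposition 3 and Lemma 4. If $\mathcal T$ halts, a finite deterministic scheduler exceeds all three thresholds. Otherwise, no deterministic scheduler meets all of them and exceeds one. ∎

**Remark (Pareto optimality).** The memoryless scheduler that always loops achieves exactly $(\frac14,\frac14,\frac14)$. So it is also undecidable whether a given memoryless deterministic scheduler is Pareto-optimal among all deterministic ones. ◁

### 4.2 Stopping rules

A cause does not choose actions. It only decides when to raise an alarm. We now transfer Proposition 3 to decisions of this kind.

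A *stopping system* $(Z,P,z_0)$ consists of a finite set $Z$ of *nodes*, a root $z_0$, and a nonnegative rational matrix $P$ such that $e(z)=1-\sum_{z'}P(z,z')>0$ for all $z$. A *route* is a sequence $\pi=z_0\dots z_n$ with $P(\pi)=\prod_iP(z_i,z_{i+1})>0$.

A *region* $U$ is a prefix-closed, possibly empty set of routes. Its *frontier* $\partial U$ consists of the routes outside $U$ whose proper prefixes all lie in $U$. Every prefix-free set of routes is the frontier of a region, namely of the set of routes that have no prefix in it.

For a reward function $r$ on nodes, let
$$r[U]=\sum_{\pi\in U}P(\pi)\,r(\mathit{last}(\pi)).$$
Let $r^*(z)$ be the expected total reward from $z$, so that $r^*=r+Pr^*$. All these sums converge absolutely, and $e^*\equiv1$. Every route either lies in $U$ or has exactly one prefix in $\partial U$. Therefore
$$r[U]=r^*(z_0)-\sum_{\pi\in\partial U}P(\pi)\,r^*(\mathit{last}(\pi)).\tag{3}$$

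**Theorem 6 (Stopping rules).** *From $\mathcal T$ one can compute a stopping system with rewards $D\colon Z\to\mathbb Q^4$ and $B\colon Z\to\mathbb Q_{\ge0}$ such that:*

(a) *if $\mathcal T$ halts, then for each $\eta>0$ there is a finite region $U$ with $\|D[U]\|<\eta B[U]$ and $|e[U]-\frac34|<\eta B[U]$;*

(b) *otherwise, $\|D[U]\|\ge B[U]$ for all regions $U$.*

*Proof.* We first ignore the condition on $e[U]$.

*Step 1: from actions to nodes.* The nodes are the actions of $\mathcal W$, with root $\iota$ and with the rewards of $\mathcal W$. Let $P(\alpha,\beta)$ be the probability that $\alpha$ leads to the state of $\beta$. Each state has at most $A$ actions, so all row sums are at most $2A/K<1$.

A *history* $h$ is a route followed by a successor state $s$ of its last action. Its probability $P(h)$ in $\mathcal W$ equals the probability of each route that extends $h$ by an action of $s$. Given a region $U$, call $h$ *active* if its route lies in $U$, and let $N(h)$ be the number of these extensions that lie in $U$. For $i=1,2$ define
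$$V_i(\alpha)=\mathbf 1[\alpha\text{ belongs to a state of }Q_i]-P_{\mathcal W}(\alpha,Q_i).$$
Then
$$V_i[U]=\sum_{h\text{ active, ending in }Q_i}P(h)\,(N(h)-1).\tag{4}$$
We use the four-dimensional defect $D'=(2D,\;64Ag\,V)$, where $V=(V_1,V_2)$.

The action sequences of a finite deterministic scheduler $\sigma$ form a finite region $U$ with $N(h)=1$ for all active $h$. It satisfies $V[U]=0$, $D[U]=D(\sigma)$ and $B[U]=B(\sigma)$. So the first inequality of (a) follows from Proposition 3(a).

*Step 2: arbitrary regions.* Suppose $\mathcal T$ does not halt. The empty region satisfies (b), so let $U$ be nonempty.

Within a branch, every action has at most one successor. Hence the active histories in $Q_i$ form a single chain up to the first history $h_i$ with $N(h_i)\ne1$, and all others extend $h_i$. Put $a_i=P(h_i)$, or $a_i=0$ if there is no such history.

The active histories $k$ steps beyond $h_i$ have total probability at most $a_i(A/K)^k$. Summed over $k\ge1$, this is at most $a_i/(2A)$. As $|N(h)-1|\le A$, equation (4) gives
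$$|V_i[U]|\ge a_i/2.$$

Let $\sigma$ be a deterministic scheduler that follows $U$ in each branch until $h_i$. The routes extending $h_i$ have total probability at most $2Aa_i$ in $U$ and at most $2a_i$ under $\sigma$. All rewards of $\mathcal W$ are bounded by $g$ in absolute value. Thus $\|D[U]-D(\sigma)\|$ and $|B[U]-B(\sigma)|$ are both at most
$$4Ag(a_1+a_2)\le16Ag\,\|V[U]\|.$$
With Proposition 3(b) we conclude
$$B[U]\le\|D[U]\|+32Ag\,\|V[U]\|\le\|D'[U]\|.$$

*Step 3: adjusting $e[U]$.* Add a new root $z_0$ and two nodes $o,o'$, all with zero rewards, and put
$$P(z_0,\iota)=\tfrac14,\quad P(z_0,o)=\tfrac12,\quad P(o,o)=\tfrac12,\quad P(o,o')=\tfrac14.$$
Every region of the new system induces a region $U_0$ of the old one. Its defect and bonus are those of $U_0$ divided by 4, so (b) is preserved.

For (a), take a finite region $U_0$ from Step 1, a number $n$ and a set $I\subseteq\{1,\dots,n\}$. Let $U$ consist of $z_0$, the routes $z_0\pi$ for $\pi\in U_0$, the routes $z_0o^k$ for $1\le k\le n$, and the routes $z_0o^ko'$ for $k\in I$. Then
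$$4\,e[U]=1+e[U_0]+(1-2^{-n})+\sum_{k\in I}2^{-k}.$$
Since $0\le e[U_0]\le1$, suitable $n$ and $I$ bring this arbitrarily close to 3 without changing defect or bonus. ∎

## 5 Checking the existence of causes

We now prove the two main results.

**Theorem 7 (Common causes in Markov chains).** *It is undecidable whether five given terminal states of a Markov chain have a common GPR cause.*

**Theorem 8 (Causes in MDPs).** *It is undecidable whether a given terminal state of an MDP has a GPR cause.*

In both reductions, there is a finite cause if $\mathcal T$ halts, and no cause of any kind otherwise. The theorems therefore hold for finite, regular and arbitrary causes. We fix the stopping system of Theorem 6 for the rest of the paper.

### 5.1 Common causes in Markov chains

*Proof of Theorem 7.* Define rewards $F_1,\dots,F_5$ on $Z$ from $D$ and $B$ as in Lemma 4. The Markov chain has the states $\mathsf{init}$ and $c$, the nodes in $Z$, and the terminal states $t_1,\dots,t_5,\mathsf{noeff}$. Its transitions are:

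- from $\mathsf{init}$ to $c$ and to $z_0$, with probability $\frac12$ each;
- from a node $z$ to $z'$ with probability $P(z,z')$, and to $t_i$ with probability $e(z)/6-\kappa F_i(z)$;
- from $c$ to $t_i$ with probability $\frac16+\kappa F_i^*(z_0)$.

All remaining probability goes to $\mathsf{noeff}$. The rational $\kappa>0$ is small enough to make the probabilities of the transitions into terminal states positive. Then
$$\Pr{}_z(\Diamond t_i)=\tfrac16-\kappa F_i^*(z),\qquad\Pr(\Diamond t_i)=\tfrac16.$$

A proper candidate $C$ consists of the paths $\mathsf{init}\,\pi$ with $\pi\in\partial U$ for some region $U$, and possibly the path $\mathsf{init}\,c$. If $\mathsf{init}\,c\notin C$, then (1) gives
$$\sum_{i=1}^5\mathrm{Cov}(C,\Diamond t_i)=-\frac{5\kappa}2\sum_{\pi\in\partial U}P(\pi)B^*(\mathit{last}(\pi))\le0,$$
so $C$ is not a common cause. If $\mathsf{init}\,c\in C$, then (1) and (3) give
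$$\mathrm{Cov}(C,\Diamond t_i)=\frac\kappa2\,F_i[U].$$

Hence a common cause exists iff some region makes all $F_i[U]$ positive. By Lemma 4 and Theorem 6, this happens iff $\mathcal T$ halts. In that case $U$, and hence $C$, can be chosen finite. ∎

### 5.2 Causes for a single effect in MDPs

With one effect, the several inequalities must come from different schedulers. We build an MDP in which the scheduler selects the overall effect probability $\lambda_j$ from ten values. For each value, (G) becomes a different linear inequality in the region $U$.

**Parameters.** Let $J=\{\pm1,\dots,\pm5\}$, $\gamma=1/20000$ and $\rho=0.008$. For $j\in J$ put
$$\lambda_j=\frac14+\frac j{100},\qquad p_j=\frac{10-j}{100},\qquad f_j=\frac{p_j}4-\gamma(25+j^2),\qquad u_j=\gamma(25+20j-j^2).$$
These numbers are chosen so that
$$\lambda_jp_l-f_l=u_j+\gamma(j-l)^2\qquad(j,l\in J).\tag{5}$$
They satisfy $\lambda_j\in[0.2,0.3]$, $p_j\in[0.05,0.15]$, $f_j\in[0.01,0.035]$ and $|u_j|\le u_5=-u_{-5}=0.005$.

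Define rewards $H_{\pm i}=B\pm2D_i$ for $1\le i\le4$, and $H_{\pm5}=B$. Choose a rational $\kappa>0$ such that
$$|\kappa H_l(z)|\le\gamma\,e(z)/2\qquad(z\in Z,\ l\in J),\tag{6}$$
and put
$$f_{z,l}=f_l-\frac{\kappa H_l(z)}{e(z)},\qquad\omega_{z,l}=\frac{1/2-f_{z,l}}{1-p_l}.$$
Then $\rho<f_{z,l}<p_l$ and $0.4<\omega_{z,l}<0.6$.

Finally, fix a rational $0<\varepsilon\le1/230$ and put
$$r_j=2\varepsilon(6-j),\qquad b_j=\lambda_jr_j+\tfrac34\varepsilon u_j,\qquad\nu_j=1-\varepsilon-r_j,\qquad\omega_j=\frac{\lambda_j-\varepsilon/2-b_j}{\nu_j}.$$
Then $0<b_j<r_j$, $\nu_j\ge1-23\varepsilon\ge0.9$ and $0<\omega_j\le\frac13$.

**The MDP $\mathcal M$.** The terminal states are $\mathsf{eff}$ and $\mathsf{noeff}$, and $\mathsf{Eff}=\{\mathsf{eff}\}$. The other states and their transitions are as follows, for $z\in Z$ and $j,l\in J$.

| state | action | successors |
|---|---|---|
| $\mathsf{init}$ | unique | $\mathsf{sel}$ with probability $1-\varepsilon$, and $z_0$ with $\varepsilon$ |
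| $\mathsf{sel}$ | $j$ | $\mathsf{eff},\mathsf{noeff},c_j$ in the ratio $b_j:(r_j-b_j):\nu_j$ |
| $c_j$ | low | $\mathsf{eff}$ with probability $\omega_j$, otherwise $\mathsf{noeff}$ |
| $c_j$ | high | $\mathsf{eff}$ with probability 1 |
| $z$ | unique | $z'$ with $P(z,z')$, $\mathsf{eff}$ with $\rho e(z)$, and $\hat z$ with $(1-\rho)e(z)$ |
| $\hat z$ | $l$ | $\mathsf{eff},\mathsf{noeff},c_{z,l}$ in the ratio $(f_{z,l}-\rho):(p_l-f_{z,l}):(1-p_l)$ |
| $c_{z,l}$ | unique | $\mathsf{eff}$ with probability $\omega_{z,l}$, otherwise $\mathsf{noeff}$ |

The terms of the two ratios sum to $1-\varepsilon$ and $1-\rho$, respectively. A terminal state is reached almost surely under every scheduler. A *$j$-scheduler* is one that chooses $j$ in $\mathsf{sel}$ and low in $c_j$. We record two properties.

**(A1)** Suppose the run is in a node $z$ and action $l$ is used in $\hat z$. The run terminates directly from $z$ or $\hat z$ with probability $e(z)p_l$, and it does so in $\mathsf{eff}$ with probability $e(z)f_{z,l}$. Including the runs through $c_{z,l}$, it reaches $\mathsf{eff}$ without visiting a further node with probability $e(z)/2$. So under every scheduler, the effect probability is $\frac12$ from each node and less than $\frac12$ from each $\hat z$.

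**(A2)** Under every $j$-scheduler, $\Pr(\Diamond\mathsf{eff})=\varepsilon/2+b_j+\nu_j\omega_j=\lambda_j$.

Let $C$ be a proper candidate and $\sigma$ a $j$-scheduler. By (A2),
$$\mathrm{Cov}^\sigma(C,\Diamond\mathsf{eff})=\mathrm E^\sigma\bigl[\mathbf 1_{\neg C}\,(\lambda_j-\mathbf 1_{\Diamond\mathsf{eff}})\bigr]=Y_{\mathsf{sel}}+Y_Z,\tag{7}$$
where $Y_{\mathsf{sel}}$ and $Y_Z$ are the contributions of the runs through $\mathsf{sel}$ and through $z_0$. The *region of $C$* is the set $U$ of routes $\pi$ such that $\mathsf{init}\,\pi$ has no prefix in $C$. Put
$$\Phi_j(U)=u_j\,e[U]+\kappa H_j[U].$$

**Lemma 9 (Covariance under a $j$-scheduler).**

(a) *If $\mathsf{init}\,\mathsf{sel}\in C$, then $Y_{\mathsf{sel}}=0$. If $\mathsf{init}\,\mathsf{sel}\,c_j\in C$, then $Y_{\mathsf{sel}}=-\frac34\varepsilon u_j$.*

(b) *If $\sigma$ chooses $j$ in all states $\hat z$, then $Y_Z\le\varepsilon\Phi_j(U)$.*

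(c) *If $C$ contains $\mathsf{init}\,\pi\,\hat z\,c_{z,l}$ for all $\pi\in U$ and $l\in J$, where $z=\mathit{last}(\pi)$, then $Y_Z\ge\varepsilon\Phi_j(U)$.*

*Proof.* (a) In the first case, no run through $\mathsf{sel}$ avoids $C$. In the second, $Y_{\mathsf{sel}}=\lambda_jr_j-b_j$.

For (b) and (c), almost every run through $z_0$ that avoids $C$ follows a route $\pi\in U$ and then leaves the nodes. The prefix $\mathsf{init}\,\pi$ has probability $\varepsilon P(\pi)$ under every scheduler. Condition on this prefix, let $z=\mathit{last}(\pi)$, and suppose that action $l$ is used in $\hat z$. If $\mathsf{init}\,\pi\,\hat z\notin C$, then by (A1) and (5) the runs that terminate directly from $z$ or $\hat z$ contribute
$$\varphi_j(z,l)=e(z)(\lambda_jp_l-f_{z,l})=e(z)u_j+\gamma e(z)(j-l)^2+\kappa H_l(z).$$
By (6), $\varphi_j(z,l)\ge\varphi_j(z,j)$ for all $l$. Moreover,
$$\sum_{\pi\in U}P(\pi)\,\varphi_j(\mathit{last}(\pi),j)=\Phi_j(U).$$
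Under the hypothesis of (c) there are no other contributions. Averaging over the scheduler's choices of $l$ proves (c).

For (b) we have $l=j$, and two further cases can occur.

- If the runs through $c_{z,j}$ avoid $C$, they add a negative amount, because $\omega_{z,j}>\lambda_j$.
- If $\mathsf{init}\,\pi\,\hat z\in C$, only the transition from $z$ to $\mathsf{eff}$ contributes. Its contribution is $\rho e(z)(\lambda_j-1)\le-0.0056\,e(z)$, whereas $\varphi_j(z,j)\ge-(0.005+\gamma/2)\,e(z)$.

In every case the contribution is at most $\varphi_j(z,j)$. ∎

Combining the two parts of (7) leads to the quantities
$$G_j(U)=\Phi_j(U)-\tfrac34u_j=u_j\bigl(e[U]-\tfrac34\bigr)+\kappa H_j[U].$$

**Lemma 10.** *There is a region $U$ with $G_j(U)>0$ for all $j\in J$ iff $\mathcal T$ halts. In that case, $U$ can be chosen finite.*

*Proof.* Suppose all $G_j(U)$ are positive. The indices $\pm5$ give $u_5\,|e[U]-\frac34|<\kappa B[U]$. Since $|u_j|\le u_5$, the indices $\pm i$ for $1\le i\le4$ then give
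$$0<\kappa B[U]+\kappa\bigl(B[U]\pm2D_i[U]\bigr).$$
Hence $\|D[U]\|<B[U]$, and $\mathcal T$ halts by Theorem 6(b).

Conversely, the finite region of Theorem 6(a) has $B[U]>0$ and
$$G_j(U)\ge\bigl(\kappa(1-2\eta)-u_5\eta\bigr)B[U],$$
which is positive for small $\eta$. ∎

*Proof of Theorem 8.* In Claims 1–3, let $C$ be a proper GPR cause with region $U$. Let $\tau_j$ be a $j$-scheduler that chooses $j$ in all states $\hat z$.

*Claim 1: $\mathsf{init}\,\mathsf{sel}\notin C$.* Otherwise, $\tau_{-5}$ reaches $C$ with positive probability. By Lemma 9(a,b), its covariance is at most $\varepsilon\Phi_{-5}(U)$. By (6), $u_{-5}e(z)+\kappa H_{-5}(z)<0$ for every node $z$. So $\Phi_{-5}(U)\le0$, contradicting (G).

*Claim 2: if $\mathsf{init}\,\mathsf{sel}\,c_j\in C$ for all $j$, then $\mathcal T$ halts.* Each $\tau_j$ reaches $C$ with positive probability. By (G) and Lemma 9(a,b),
$$0<\mathrm{Cov}^{\tau_j}(C,\Diamond\mathsf{eff})\le\varepsilon G_j(U).$$
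Now apply Lemma 10.

*Claim 3: $\mathsf{init}\,\mathsf{sel}\,c_j\in C$ for all $j$.* Suppose this fails for $j$. Consider a scheduler that gives positive probability to all actions in $\mathsf{sel}$ and in the states $\hat z$, with probability $0.9$ for $j$ in $\mathsf{sel}$. Let it choose high in $c_j$ and low in every other $c_l$.

This scheduler generates each path of $C$ with positive probability. By Claim 1, such a path ends in a node, a state $\hat z$, a state $c_{z,l}$, or a state $c_l$ with $l\ne j$. From each of these states the effect probability is below $0.6$. Hence
$$\Pr(\Diamond\mathsf{eff}\mid C)<0.6<0.9\,\nu_j\le\Pr(\Diamond\mathsf{eff}),$$
contradicting (G).

By Lemma 1 and Claims 2 and 3, there is no GPR cause if $\mathcal T$ does not halt.

*Claim 4: if $\mathcal T$ halts, there is a finite proper GPR cause $C$ with $\Pr^\sigma(C)\ge1-23\varepsilon$ for all $\sigma$.* Take a finite region $U$ from Lemma 10. Let $C$ consist of the paths

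- $\mathsf{init}\,\mathsf{sel}\,c_j$ for $j\in J$;
- $\mathsf{init}\,\pi$ for $\pi\in\partial U$;
- $\mathsf{init}\,\pi\,\hat z\,c_{z,l}$ for $\pi\in U$, $z=\mathit{last}(\pi)$ and $l\in J$.

This is a finite proper candidate with region $U$, and $\Pr^\sigma(C)\ge\min_j\nu_j\ge1-23\varepsilon$.

Let $\sigma$ be any scheduler. Replacing high by low leaves $\Pr(C)$ unchanged, and it lowers $\Pr(C\wedge\Diamond\mathsf{eff})$ and $\Pr(\Diamond\mathsf{eff})$ by the same amount. This cannot increase the covariance, so we may assume that $\sigma$ always chooses low.

Let $q_j$ be the probability with which $\sigma$ chooses $j$ in $\mathsf{sel}$, and let $\sigma_j$ be the $j$-scheduler obtained by fixing this choice. Then $\Pr^\sigma=\sum_jq_j\Pr^{\sigma_j}$. By Lemma 9(a,c),
$$\mathrm{Cov}^{\sigma_j}(C,\Diamond\mathsf{eff})\ge\varepsilon G_j(U)>0.$$

The number $x_j=\Pr^{\sigma_j}(C)$ lies in $[1-r_j-\varepsilon,\,1-r_j]$. The $r_j$ decrease in steps of at least $2\varepsilon$, so $x_j$ increases with $j$, as does $\lambda_j$. The law of total covariance gives
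$$\mathrm{Cov}^\sigma(C,\Diamond\mathsf{eff})=\sum_jq_j\,\mathrm{Cov}^{\sigma_j}(C,\Diamond\mathsf{eff})+\sum_{j<l}q_jq_l\,(x_l-x_j)(\lambda_l-\lambda_j)>0.$$
So $C$ satisfies (G). ∎

## 6 Quality and optimality of causes

We use the quality measures of [2]. Under a scheduler $\sigma$, the *precision* of a cause $C$ is $\Pr^\sigma(\Diamond\mathsf{Eff}\mid C)$ and its *recall* is $\Pr^\sigma(C\mid\Diamond\mathsf{Eff})$. Its *f-score* is their harmonic mean, and is 0 if the recall is 0. The quality of $C$ is the infimum over all schedulers for which the respective value is defined.

One might hope that good causes can at least be approximated once some cause is known to exist. The next theorem excludes this.

**Theorem 11 (Inapproximability).** *For each rational $0<\delta<\frac12$, one can compute from $\mathcal T$ an MDP and an effect state that has a GPR cause consisting of a single path, such that:*

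(a) *if $\mathcal T$ halts, some finite GPR cause has precision, recall and f-score at least $1-\delta$;*

(b) *otherwise, every GPR cause has recall and f-score at most $\delta$.*

*Proof.* Construct $\mathcal M$ with $\varepsilon\le\delta/23$ and delete the actions high. Claims 1, 2 and 4 remain valid, since only Claim 3 needs these actions. Now $\Pr^\sigma(\Diamond\mathsf{eff})\le0.3$ for all $\sigma$. By (A1), $\{\mathsf{init}\,z_0\}$ is a GPR cause.

Next, redirect the fraction $1-\delta$ of every transition into $\mathsf{noeff}$ to $\mathsf{eff}$. Schedulers and proper candidates stay the same. For a proper candidate $C$, the value $\Pr^\sigma(C)$ is unchanged, while $\Pr^\sigma(\Diamond\mathsf{noeff})$ and $\Pr^\sigma(C\wedge\Diamond\mathsf{noeff})$ are multiplied by $\delta$. Thus $\mathrm{Cov}^\sigma(C,\Diamond\mathsf{eff})$ is multiplied by $\delta$, and the proper GPR causes stay the same. In the new MDP, $\Pr^\sigma(\Diamond\mathsf{eff})\ge1-\delta$ for all $\sigma$.

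(a) Take the cause $C$ of Claim 4. Its covariance with the effect is positive under every $\sigma$. So its precision exceeds $\Pr^\sigma(\Diamond\mathsf{eff})\ge1-\delta$, and its recall exceeds $\Pr^\sigma(C)\ge1-\delta$. The bound for the f-score follows.

(b) The deletion in Lemma 1(b) does not change the recall, so consider a proper GPR cause $C$. By Claims 1 and 2, it contains neither $\mathsf{init}\,\mathsf{sel}$ nor $\mathsf{init}\,\mathsf{sel}\,c_j$ for some $j$. A $j$-scheduler then reaches $C$ with probability at most $\varepsilon$, so the recall is at most $\varepsilon/(1-\delta)\le2\varepsilon$. An f-score is at most twice the recall, hence at most $4\varepsilon\le\delta$. ∎

**Corollary 12.** *For each fixed $0<\vartheta<1$, it is undecidable whether an effect has a GPR cause with f-score at least $\vartheta$. No algorithm approximates the supremum of the f-scores of GPR causes within a fixed additive error below $\frac12$, or within a fixed factor. The same holds for the recall. All statements hold for finite, regular and arbitrary causes, even if a cause is promised to exist.*

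## 7 Conclusion

A regular global cause can be checked and evaluated effectively [3]. We have shown that it is nevertheless impossible to decide whether one exists, or to approximate the best achievable quality. Any complete synthesis procedure for such causes has to restrict the models or the candidates.

*Size of causes.* Since regular causes can be checked, their existence is semi-decidable. Theorem 8 therefore implies that no computable function of the size of an MDP bounds the size of the smallest automaton for a cause. A bound on the automaton, or on the length of the paths, restores decidability only by missing some causes.

*Scope of the construction.* Our proofs concern the global condition and do not cover the strict causes of [2, 3], where every path must raise the effect probability by itself. Theorem 5 needs three objectives and at least one strict inequality, because the scheduler that loops forever meets all thresholds with equality.

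*Future directions* include common causes of two, three or four effects in Markov chains, and causes given by randomized monitors, to which our encoding does not apply.

## A Omitted proof of Section 4

*Proof of Lemma 2.* We may assume that $\mathcal T$ has a right-infinite tape, never moves left from the first cell, and has a single halting state different from its initial state $q_0$. Write $\square$ for the blank symbol. Let $\Gamma$ consist of a separator $\#$, the tape symbols, and the pairs of a state and a tape symbol. Identify $\Gamma$ with $\{1,\dots,g\}$.

The content of a cell after one step is a function $f$ of the contents of its left neighbour, the cell itself, and its right neighbour. We treat neighbours $\#$ and $0$ as cells without the head, put $f(\cdot,\#,\cdot)=\#$, and define $f$ arbitrarily in $\Gamma$ on the remaining triples.

The automaton $\mathcal A$ remembers the second components of the last two letters. It checks that $x_1=\#$, that $x_2=(q_0,\square)$, and that for $t\ge3$
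$$x_t=\begin{cases}\square&\text{if }y_{t-1}=0,\\ f(y_{t-2},y_{t-1},y_t)&\text{otherwise.}\end{cases}$$
It performs these checks up to and including the first position where $x_t$ contains the halting state. It then enters its final state and stays there on all letters $(0,y)$. Every failed check and every other letter leads to a rejecting sink.

Suppose $y_t=x_{t-n}$ for all $t$. While the checks are running, the symbols $x_t$ are nonzero, so $y_{t-1}=0$ iff $t\le n+1$. The checks therefore say precisely that
$$x_1\dots x_{n+1}=\#\,(q_0,\square)\,\square^{\,n-1}\qquad\text{and}\qquad x_t=f(x_{t-n-2},x_{t-n-1},x_{t-n})\ \text{ for }t\ge n+2.$$

Cut the sequence into blocks of length $n+1$. By induction, each block consists of $\#$ followed by the next configuration of $\mathcal T$ on the first $n$ cells, as long as the head stays within these cells. If the head leaves them, it disappears, and no later block contains a head. So the halting state occurs only if $\mathcal T$ halts. This proves (b).

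If $\mathcal T$ halts, choose $n$ at least as large as the number of cells it visits. Let $w$ be the sequence above, up to and including the first symbol that contains the halting state. Then $\mathcal A$ accepts the word with components $w0^n$ and $0^nw$. This proves (a). ∎
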